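# Pole-free sectors for tritronquée solutions: a proof of the Grava–Kapaev–Klein conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Grava–Kapaev–Klein conjecture that the tritronquée solutions of the fourth-order equation $P_I^2$ (at $t=0$) have no poles in their whole asymptotic sectors. For every equation of the Painlevé I hierarchy, with arbitrary complex times, we give a geometric criterion that excludes poles. We also prove that the increasing tritronquée solutions of Painlevé II are pole-free in their whole sector when $-\frac12<\alpha<\frac12$. No numerical approximation of solutions is used.

## 1. Introduction and results

Costin [Co], building on [CC], showed that a nonzero Stokes constant forces arrays of singularities along the edges of the sector in which a solution follows its asymptotic series. That theory concerns large $|x|$. The global question is whether the sector is free of singularities all the way to the origin. The previous results are as follows.

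- For Painlevé I this is Dubrovin's conjecture [DGK]. Costin, Huang and Tanveer [CHT] proved it using accurate explicit quasi-solutions.
- Novokshenov [N] extended the conjecture to 2- and 3-truncated solutions of Painlevé II. For the Hastings–McLeod solution it was proved by Bertola [Be] in one sector and by Huang, Xu and Zhang [HXZ] in both. Bothner, Miller and Sheng [BMS] record the tritronquée case as open.
- For higher-order equations of the Painlevé I hierarchy, poles had been excluded for large $|x|$ in sectors [GKK] and, for certain real solutions, on the real axis [CV, Cl].

### 1.1. The equation $P_I^2$

The equation
$$u_{xxxx}+10u_x^2+20uu_{xx}+40(u^3-6tu+6x)=0$$
has two tritronquée solutions up to rotation, $U_0$ and $V_0$ [GKK]. The first is the Gurevich–Pitaevskii solution, which governs generic gradient catastrophe for KdV [CG]. Conjecture 1.1 of [GKK] says that both are pole-free in their whole asymptotic sectors. The conjecture does not specify $t$. Its sectors are computed and drawn in [GKK] at $t=0$, and this is the case we prove.

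**Theorem 1.** *Let $t=0$ and $\delta=\arctan(1/\sqrt5)$. Then $U_0$ has no poles in the sectors*
$$|\arg x|\le \tfrac37(\pi+\delta)\qquad\text{and}\qquad |\arg(-x)|\le\tfrac37\delta,$$
*and $V_0$ has no poles in the sector $|\arg(-x)|\le\frac{6\pi}7-\frac37\delta$.*

Here and below, closed sectors contain $x=0$.

### 1.2. The Painlevé I hierarchy

We recall standard facts; see [GKK, §2], [Cl, §§1–2] and [FIKN]. Fix $n\ge1$, $c>0$ and complex times $t_j$. Put $L=2n+3$ and
$$\theta=c\lambda^{L/2}+\sum_{j=1}^{n-1}t_j\lambda^{j+1/2}+x\lambda^{1/2}.$$
The equation $P_I^n$ is the compatibility condition of
$$y_{xx}=(\lambda-2u)y \tag{1}$$
with a polynomial linear system in $\lambda$. Its solutions are meromorphic in $x$. If $u^{(m)}$ is given weight $m+2$, its monomials have weight at most $2n+2$, and both $u^{(2n)}$ and $u^{n+1}$ occur.

*Valley $k$* is the sector $|\arg\lambda-2\pi k/L|<\pi/L$. For $x$ not a pole of $u$, the $\lambda$-system has a unique normalized solution decaying in valley $k$. Its first component $y_k$ is entire in $\lambda$, is holomorphic in $x$, and solves (1). With $\eta=-(-1)^k$,
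$$y_k\sim\lambda^{-1/4}e^{\eta\theta}\sum_{m\ge0}\xi_m(x)(\eta\lambda^{1/2})^{-m},\qquad \xi_0=1. \tag{2}$$
This holds in closed subsectors of $|\arg\lambda-2\pi k/L|<3\pi/L$, locally uniformly in $x$. Moreover
$$y_{k+1}=y_{k-1}+s_ky_k,\qquad y_{k+L}=-iy_k, \tag{3}$$
with constant Stokes multipliers $s_k$.

Let $k_1<k_2<k_3<k_1+L$, with $k_2-k_1$ and $k_3-k_2$ odd. We say that $u$ has *type* $(k_1,k_2,k_3)$ if $s_k=-i$ for $k\equiv k_1,k_2,k_3\pmod L$ and $s_k=0$ otherwise. For $n=2$ and $c=1/105$, the solution $U_0$ has type $(-3,0,3)$ and $V_0$ has type $(-1,0,1)$ [GKK, Theorems 4.1, 4.2].

A *phase* at $x$ is a function
$$G=(\lambda-\lambda_0)^{3/2}R(\lambda)=\theta+O(\lambda^{-1/2}),\qquad R\text{ a polynomial}.$$
The possible $\lambda_0$ are the roots of an equation of degree $n+1$, the dispersionless limit of $P_I^n$.

A *tripod* of type $(k_1,k_2,k_3)$ consists of three piecewise analytic simple arcs $\gamma_1,\gamma_2,\gamma_3$ from $\lambda_0$ to $\infty$. They are disjoint except at $\lambda_0$, and $\gamma_j$ has a limiting tangent direction in valley $k_j$.

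**Theorem 2.** *Let $u$ be a solution of $P_I^n$ of type $(k_1,k_2,k_3)$, with arbitrary complex times. Suppose that at $x$ there are a phase $G$ and a tripod of the same type on which $G$ is real and $G'\neq0$ except at $\lambda_0$. Then $u$ is holomorphic at $x$.*

*In particular, if all $t_j=0$, a solution of type $(-1,0,1)$ has no poles in $|\arg(-x)|\le\frac{(n+1)\pi}{4n+6}$.*

For generic $x$ and times, the three curves from $\lambda_0$ on which $G$ is real form such a tripod, for some type. For $n\geq3$ we do not reach the maximal asymptotic sectors.

### 1.3. Painlevé II

The increasing tritronquée solutions of
$$u''=2u^3+xu-\alpha \tag{4}$$
are the two solutions with $u=\pm i(x/2)^{1/2}+O(1/x)$ as $x\to\infty$ in $|\arg x|<2\pi/3$ [FIKN, Mi].

**Theorem 3.** *For $-\frac12<\alpha<\frac12$, these solutions have no poles in $|\arg x|\le2\pi/3$.*

The case $\alpha=0$ proves Novokshenov's conjecture for the tritronquée solutions of the homogeneous equation. The endpoints cannot be included. At $\alpha=-\frac12$, the tritronquée solution $-\frac{d}{dx}\log\mathrm{Ai}(-2^{-1/3}e^{2\pi i/3}x)$ has poles on a boundary ray, and its negative gives an example at $\alpha=\frac12$.

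### 1.4. Method

A pole produces a solution of a homogeneous Riemann–Hilbert problem (§2). The classical vanishing lemma [Z] excludes such solutions only under a reflection symmetry, which is lost for complex $x$. We prove three vanishing lemmas that need no symmetry.

Lemma A is an operator-norm bound, in the spirit of [Be]. Lemma B combines Zhou's positivity argument with Nehari's duality. Lemma C uses rotation numbers, as in the Milnor–Wood inequality. For Theorem 3 we attach an anharmonic oscillator to each pole, as Masoero [Ma] did for Painlevé I.

## 2. From a pole to a null triple

Fix a phase and a tripod, and read indices modulo 3. Let $\Omega_j$ be the region from $\gamma_j$ counterclockwise to $\gamma_{j+1}$. Let $D_j$ be the closure of $\Omega_{j-1}\cup\Omega_j$.

On $D_j$ put $G_j=(-1)^{k_j}G$, using the branch of $G$ asymptotic to $\theta$ in valley $k_j$. Then $G_{j+1}=-G_j$ in $\Omega_j$. The weight
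$$w_j=e^{-2G_j}\quad\text{on }\gamma_j$$
equals $1$ at $\lambda_0$ and tends to $0$ at infinity.

A *null triple* consists of entire functions with $\psi_1+\psi_2+\psi_3=0$ such that, as $\lambda\to\infty$,
$$h_j:=\psi_je^{G_j}=\lambda^{-N}(c_j+o(1))\ \text{ in }D_j,\qquad h_j/h_{j+1}\to\pm i\ \text{ in }\Omega_j, \tag{5}$$
where $c_j\ne0$ and $N\ge3/4$. It satisfies
$$h_{j-1}+w_jh_j+h_{j+1}=0\quad\text{on }\gamma_j. \tag{6}$$

**Proposition 4.** *If a solution of type $(k_1,k_2,k_3)$ has a pole at $x_0$, then every phase at $x_0$ and every tripod of that type admit a null triple.*

*Proof.* The pole is double. Indeed, at a simple pole $u^{(2n)}$ would be the unique most singular term of the equation, and at a pole of order at least three $u^{n+1}$ would be.

Thus $x_0$ is a regular singular point of (1). The $y_k$ are single-valued in $x$, by uniqueness, and they span the solutions of (1). Hence the exponents are integers $-\ell,\ell+1$ with $\ell\ge1$, and $-2u\sim\ell(\ell+1)\varepsilon^{-2}$, where $\varepsilon=x-x_0$.

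Let $Y_k(\lambda)$ be the coefficient of $\varepsilon^{-\ell}$ in $y_k$. It is entire and satisfies (3). Substituting (2) in (1) gives $2\xi_{m+1}'=-\xi_m''-2u\xi_m$. Hence $\xi_m\sim b_m\varepsilon^{-m}$ for $m\le\ell$, where
$$-2(m+1)b_{m+1}=\big(\ell(\ell+1)-m(m+1)\big)b_m .$$
In particular $b_\ell\ne0$.

Extract the coefficient of $\varepsilon^{-\ell}$ in $y_ke^{-\eta\theta}$ by integrating (2) over a fixed small circle around $x_0$. Since $y_k$ has a pole of order at most $\ell$, this gives
$$Y_k=b_\ell\,\eta^\ell\,\lambda^{-1/4-\ell/2}e^{\eta\theta(\lambda,x_0)}(1+o(1)).$$

By (3), $Y_k=Y_{k_2}$ whenever $k_1<k<k_3$ and $k\equiv k_2\pmod2$. So the asymptotics of $Y_{k_2}$ holds from valley $k_1$ through valley $k_3$, hence in $D_2$. The same argument applies to $Y_{k_1}$ and $Y_{k_3}$.

Finally, (3) gives $Y_{k_3}=Y_{k_1}-iY_{k_2}$. Therefore $(Y_{k_1},-iY_{k_2},-Y_{k_3})$ is a null triple with $N=\frac14+\frac\ell2$. The limit of $h_1/h_2$ is read off directly, and the other two limits follow from (6). ∎

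## 3. Two Hilbert-space vanishing lemmas

In this section we translate so that $\lambda_0=0$.

**Lemma A.** *Suppose that the $\gamma_j$ are rays, each $\Omega_j$ has opening less than $\pi$, and $|w_j|\le1$. Then there is no null triple.*

*Proof.* Let the rays have arguments $a_1<a_2<a_3<a_1+2\pi$. Given a null triple, define on the plane of $z=\lambda^{1/2}$
$$f(z)=\lambda^{1/4}\cdot\begin{cases}h_2,&a_1<\arg\lambda<a_3,\\-h_1,&a_3<\arg\lambda<a_2+2\pi,\\h_3,&a_2+2\pi<\arg\lambda<a_1+4\pi.\end{cases}$$
The three $z$-sectors have openings $\beta_1,\beta_2,\beta_3\in(\pi/2,\pi)$, with sum $2\pi$. Let $\Gamma$ be the union of their boundary rays, oriented outwards, and let $J$ be the jump of $f$ across $\Gamma$.

By (6), $J=\pm\lambda^{1/4}w_jh_j$ on the ray over $\gamma_j$, while $|f(-z)|=|\lambda^{1/4}h_j|$ there. Since $f$ is bounded and $O(1/z)$, it is the Cauchy integral of $J\in L^2(\Gamma)$. Thus
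$$|J|\le|KJ|,\qquad KJ(z)=\frac1{2\pi i}\int_\Gamma\frac{J(\zeta)\,d\zeta}{\zeta+z}.$$
It suffices to prove $\|KJ\|_2<\|J\|_2$ for $J\ne0$, since then $J=0$ and $f=0$.

For $|\arg b|<\pi$ and real $\tau$,
$$\int_0^\infty\frac{r^{-1/2+i\tau}}{r+b}\,dr=\frac{\pi\, b^{-1/2+i\tau}}{\cosh\pi\tau}.$$
The Mellin transform and a constant diagonal unitary conjugation therefore turn $iK$ into multiplication by $M(\tau)/\kappa$, where
$$\kappa=2\cosh\pi\tau,\qquad M=\begin{pmatrix}1&-p_1&-1/p_3\\-1/p_1&1&-p_2\\-p_3&-1/p_2&1\end{pmatrix},\qquad p_j=e^{\tau\beta_j}.$$
We have $\det M=-\kappa^2$. The three principal $2\times2$ minors vanish, and the other six have moduli $\kappa e^{\pm\tau(\pi-\beta_j)}$. Hence
$$\begin{aligned}\kappa^{-4}\det(\kappa^2I-M^TM)&=\kappa^2-4-2\sum_j\big[\cosh2\tau\beta_j-\cosh2\tau(\pi-\beta_j)\big]\\&=4\sinh\pi\tau\,\Big[\sinh\pi\tau-\sum_j\sinh\tau(2\beta_j-\pi)\Big].\end{aligned}$$
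The numbers $2\beta_j-\pi$ are positive and sum to $\pi$. By strict superadditivity of $\sinh$ on $(0,\infty)$, the expression is positive for $\tau\ne0$.

So $\|M\|/\kappa$ never equals $1$ for $\tau\ne0$. It is continuous and tends to $0$ as $|\tau|\to\infty$. Hence it is less than $1$ for every $\tau\neq0$. ∎

**Lemma B.** *Suppose that $\gamma_2$ is a ray, and that $\gamma_1$ and $\gamma_3$ lie, except for their initial point, on opposite sides of the line containing it. Assume:*

1. *$|w_2-\frac14|\le\frac34$ on $\gamma_2$;*
2. *$w_3$ is real and decreasing along $\gamma_3$;*
3. *$|w_1|\le1$, and along $\gamma_1$ the distance $y$ to the line satisfies $dy/ds\ge\frac23$, where $s$ is arc length.*

*Then there is no null triple. By reflection, the same holds with the indices 1 and 3 interchanged.*

*Proof.* Rotate so that $\gamma_2=\mathbb R_+$. Then $\gamma_3$ lies in the upper half-plane. Let $H^p_\pm$ be the Hardy spaces of the upper and lower half-planes. Given a null triple, we have
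$$B=h_3\in H^2_+,\qquad C=h_1\in H^2_-.$$
Define $P,Q\in L^2(\mathbb R)$ by $P=Q=h_2$ on $\mathbb R_+$, and by $P=-C$, $Q=-B$ on $\mathbb R_-$.

*Step 1: moving the jump on $\gamma_3$ to the line.* For rational $r\in H^2_+$, Cauchy's theorem and (6) give
$$\int_{\mathbb R}Pr\,d\lambda=-\int_{\gamma_3}w_3Br\,d\lambda=-\int_{\gamma_3}E\,d\nu .$$
Here $E(\lambda)=\int_0^\lambda Br$, and $\nu=-dw_3$ is a probability measure.

The function $E$ is bounded and holomorphic, so it is the Poisson integral of its boundary values. Thus $\int E\,d\nu=\int_{\mathbb R}E\,d\tilde\nu$, where $\tilde\nu$ is the $\nu$-average of harmonic measures. Put $\chi(\lambda)=\tilde\nu(\lambda,\infty)$ for $\lambda>0$ and $\chi(\lambda)=-\tilde\nu(-\infty,\lambda)$ for $\lambda<0$. Then $\int_{\mathbb R}(P+\chi B)r\,d\lambda=0$ for all such $r$. Therefore
$$X=P+\chi B\in H^2_+.$$
Write $\tau=|\chi|\in[0,1]$. It tends to $0$ at infinity.

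*Step 2: moving the jump on $\gamma_1$.* The reproducing kernel of $H^2_-$ has modulus at most $1/(2\pi(y+y'))$. Hilbert's inequality and $ds\le\frac32dy$ show that this kernel has operator norm at most $\frac34$ on $L^2(\gamma_1,ds)$. Equivalently, $\int_{\gamma_1}|f|^2ds\le\frac34\|f\|_2^2$ for $f\in H^2_-$.

By factorization, $f\mapsto\int_{\gamma_1}w_1f\,d\lambda$ has norm at most $\frac34$ on $H^1_-$. By Hahn–Banach, it is represented by a function on $\mathbb R$ bounded by $\frac34$. Cauchy's theorem, as in Step 1, now gives $Q+\chi_1C\in H^2_-$ with $|\chi_1|\le\frac34$. Put $\beta=\frac34-\chi_1$. Then
$$Y=Q-\beta C\in H^2_-,\qquad |\beta|^2\le\tfrac32\operatorname{Re}\beta,\qquad 0\le\operatorname{Re}\beta\le\tfrac32. \tag{7}$$

*Step 3: positivity.* Since $H^2_+\perp H^2_-$, the function $\Phi=\operatorname{Re}(X\bar Y-B\bar C)$ has integral zero over $\mathbb R$.

On $\mathbb R_-$ we have $X=-(C+\tau B)$ and $Y=-(B+\beta C)$. So
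$$\Phi=\operatorname{Re}\beta\,|C|^2+\tau|B|^2+\tau\operatorname{Re}(\bar\beta B\bar C)\ge0,$$
because $\tau|\beta|^2\le4\operatorname{Re}\beta$.

On $\mathbb R_+$, with $w=w_2$, we have $X=P+\tau B$ and $C=-B-wP$. So
$$\Phi=\operatorname{Re}(1+\beta w)|P|^2+(1+\tau\operatorname{Re}\beta)|B|^2+\operatorname{Re}\big[(\bar\beta+w+\tau(1+\beta w))P\bar B\big].$$
The coefficient of $|B|^2$ is positive. The discriminant
$$\Delta(\tau)=|\bar\beta+w+\tau(1+\beta w)|^2-4\operatorname{Re}(1+\beta w)\,(1+\tau\operatorname{Re}\beta)$$
is convex in $\tau$, so it suffices to check its sign at $\tau=0$ and $\tau=1$.

First, $\Delta(0)=|\bar\beta-w|^2-4\le0$, since $|\bar\beta-w|\le\frac34+\frac12+\frac34$. Second,
$$\Delta(1)=|\beta|^2|1-w|^2+2(|w|^2-1)\operatorname{Re}\beta+|1+w|^2-4.$$
By (7), this is bounded above by an affine function of $\operatorname{Re}\beta\in[0,\frac32]$. Its endpoint values are
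$$|1+w|^2-4\qquad\text{and}\qquad\big|\tfrac52w-\tfrac12\big|^2-4,$$
and both are nonpositive by assumption 1.

Hence $\Phi\ge0$, and so $\Phi=0$ almost everywhere. For large positive $\lambda$, both $w$ and $\tau$ are small, and $|\beta|\le\frac32$ gives $\Delta<0$. Thus $P=B=0$ there, contradicting (5). ∎

We will verify assumption 1 using
$$|\operatorname{Im}\zeta|\le\tfrac52\operatorname{Re}\zeta\ \Longrightarrow\ |e^{-\zeta}-\tfrac14|\le\tfrac34. \tag{8}$$
To prove (8), put $s=\operatorname{Re}\zeta$ and $\rho=e^{-s}$. The conclusion is equivalent to $1-\operatorname{Re}e^{-\zeta}\le2(1-\rho^2)$. For $\rho\le\frac12$ it follows from $1+\rho\le2(1-\rho^2)$. Otherwise $s<0.7$, and the left side is at most $1-\rho+\frac{25}8\rho s^2$. It then suffices to note that
$$\tfrac{25}8s^2\le3s-\tfrac12s^2\le e^s+1-2e^{-s}=(1-\rho)(1+2\rho)/\rho .$$

## 4. Proof of Theorem 1

By Proposition 4, it suffices to find, for each $x$, a tripod satisfying Lemma A or Lemma B.

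At $x=0$ take $G=\theta$ and the central rays of the three valleys. Lemma A applies to $U_0$. Lemma B applies to $V_0$, because $\sin(2\pi/7)>2/3$.

For $x\ne0$, take the principal root $\Lambda=(\mp48x)^{1/3}$, and put $\lambda_0=\pm\Lambda$ and $\lambda=\lambda_0+\Lambda\mu$. Expansion at infinity shows that
$$G=Te^{i\varphi}g_\pm(\mu),\qquad g_\pm=\mu^{3/2}\big(\mu^2\pm\tfrac72\mu+\tfrac{35}8\big),\qquad \varphi=\tfrac76\arg(\mp x),$$
is a phase, where $T=|\Lambda|^{7/2}/105$.

On the ray $\mu=re^{ia}$, put $\xi=\varphi+\frac52a-k\pi$. The ray ends in valley $k$ exactly when $|\xi+a|<\pi/2$. On it,
$$\operatorname{Re}[(-1)^kG]=Tr^{3/2}\big[r^2\cos(\xi+a)\pm\tfrac72r\cos\xi+\tfrac{35}8\cos(\xi-a)\big]. \tag{9}$$
For a ray in valley $k$, (9) is nonnegative if all three coefficients are nonnegative. It is also nonnegative if the discriminant is nonpositive, that is, if
$$10\sin^2a\le3\cos^2\xi. \tag{10}$$
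We use $\sin^2\delta=\frac16$, $\sin^22\delta=\frac59$ and $24^\circ<\delta<25^\circ$.

### 4.1. $U_0$ in the right sector

Use $g_-$, and write $\varphi=\sigma(\pi+\delta)/2$ with $|\sigma|\le1$.

For $k=0$ take $a=-\sigma\delta$. Then $\xi=\sigma(\frac\pi2-2\delta)$, so $|\xi+a|<\pi/2$ and (10) holds.

For $k=\pm3$ take $a=\pm\frac{4\pi}5-\frac25\varphi$. Then $\xi=\mp\pi$ and $|\xi+a|\le(2\pi+\delta)/5<\pi/2$. All coefficients in (9) are positive.

The angles between the rays are $\frac{2\pi}5$ and $\frac{4\pi}5\pm\frac\sigma5(\pi-4\delta)$. All are less than $\pi$, so Lemma A applies.

### 4.2. $U_0$ in the left sector

Use $g_+$, with $|\varphi|\le\delta/2$.

For $k=0$ take $a=0$. The coefficients in (9) are positive.

For $k=3$ take $a=\pi-\delta$. Then $\xi+a\in[\frac\pi2-4\delta,\frac\pi2-3\delta]$ and $\cos^2\xi=\sin^2(\frac52\delta-\varphi)\ge\frac59$. So (10) holds. For $k=-3$ take, symmetrically, $a=\delta-\pi$.

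The angles between the rays are $\pi-\delta$, $\pi-\delta$ and $2\delta$, so Lemma A applies.

### 4.3. $V_0$

Use $g=g_+$, and write $q(\mu)=\mu^2+\frac72\mu+\frac{35}8$. By reflection we may assume $0\le\varphi\le180^\circ-\delta/2$. We have
$$g'=\tfrac72\mu^{1/2}(\mu-\mu_*)(\mu-\bar\mu_*),\qquad \mu_*=\tfrac14(-5-i\sqrt5),\qquad\arg\mu_*=\delta-180^\circ.$$
Put $b=2\varphi/5<67.5^\circ$. We verify the assumptions of Lemma B.

**The ray $\gamma_2$.** Take $\arg\mu=-b$, which ends in valley $0$. The three terms of $G$ have arguments $-b,0,b$. Since $\tan b<1+\sqrt2<\frac52$, assumption 1 follows from (8).

**The curve $\gamma_3$.** In the sector $0<\arg\mu\le120^\circ$, the polynomial $q$ is real only when $\operatorname{Re}\mu=-\frac74$. There $q=\frac{21}{16}-(\operatorname{Im}\mu)^2<0$. Hence the continuous argument of $q$ is positive, and $\arg g>\frac32\arg\mu$, throughout this sector.

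Let $\gamma_3$ be the level curve $\arg g=180^\circ-\varphi$ starting at $0$. By the last inequality, and since $g>0$ on $\mathbb R_+$, it stays in
$$0<\arg\mu<\tfrac23(180^\circ-\varphi).$$
This sector contains no critical point and lies to the left of the line of $\gamma_2$. Thus $-G$ increases from $0$ to $+\infty$ along $\gamma_3$, which ends in valley $1$. Assumption 2 holds.

**The curve $\gamma_1$.** We need a curve ending in valley $-1$ on which $\operatorname{Re}G\le0$ and $dy/ds\ge\frac23$.

If $\varphi<45^\circ$, take the ray $a=-72^\circ-b$. Then $\xi=0$ and $|a|<90^\circ$, so (9) is positive. Also $dy/ds=\sin72^\circ$.

For $\varphi\ge45^\circ$ we use a broken line through $\mu_*$. First consider the segment $[0,\mu_*]$. For $0\le r\le1$,
$$8q(r\mu_*)=(10r^2-35r+35)-i\sqrt5\,(7r-5r^2).$$
The identity $10r^2-35r+35-5(7r-5r^2)=35(r-1)^2$ gives $-\delta\le\arg q\le0$, with $\arg q=-\delta$ at $r=1$. Hence on this segment
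$$\varphi-270^\circ+\tfrac12\delta\le\arg G\le\varphi-270^\circ+\tfrac32\delta, \tag{11}$$
with equality on the left at $\mu_*$. In particular, $\operatorname{Re}G(\mu_*)\le0$ throughout our range of $\varphi$.

Next consider the line $\mu=\mu_*+re^{id}$, where $d=-45^\circ-b$. Along it $dy/ds=\sin45^\circ$. It ends in valley $-1$, since $\varphi+\frac72d+180^\circ=22.5^\circ-b$. We use its part $r\ge0$. When $d\le-90^\circ$, we also use its backward extension to the point $\mu_e$ where it meets the negative real axis.

On these parts,
$$-180^\circ\le\arg\mu\le0,\qquad \min(d,-90^\circ)\le\arg(\mu-\bar\mu_*)\le-45^\circ.$$
The derivative $dG/dr$ equals $r$ times a number with argument
$$\tfrac15\varphi-90^\circ+\tfrac12\arg\mu+\arg(\mu-\bar\mu_*)\in[-270^\circ,-90^\circ].$$
Therefore $\operatorname{Re}G\le\operatorname{Re}G(\mu_*)\le0$ on these parts. Now choose $\gamma_1$ as follows.

- If $45^\circ\le\varphi\le112.5^\circ$, follow $[0,\mu_*]$ and then the line. On the first segment $\operatorname{Re}G\le0$ by (11), and $dy/ds=\sin(b+\delta)>\sin42^\circ>\frac23$.
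- If $\varphi\ge112.5^\circ$, then $d\le-90^\circ$. Follow $[0,\mu_e]$ and then the line. On the first segment $q>0$, so $\arg G=\varphi-270^\circ$ and $\operatorname{Re}G\le0$. There $dy/ds=\sin b\ge\sin45^\circ$.

Assumption 3 holds in every case. This proves Theorem 1. ∎

**Remark.** Lemma A also gives a short proof of Dubrovin's original conjecture, first proved in [CHT]. For $n=1$ and type $(-1,0,1)$, the phase is $Te^{i\varphi}\mu^{3/2}(\mu+\frac52)$ with $\varphi=\frac54\arg(-x)\in(-\pi,\pi)$. On the ray $a_k=(k\pi-\varphi)/2$, the two terms of $(-1)^kG$ have arguments $\pm a_k/2\in(-\frac\pi2,\frac\pi2)$. Increase $a_1$ slightly and apply Lemma A.

## 5. Proof of Theorem 2

Under the hypothesis of Theorem 2, each $w_j$ is real and decreases from $1$ to $0$. The first assertion follows from Proposition 4 and the next lemma.

**Lemma C.** *Such a tripod admits no null triple.*

*Proof.* Suppose there is one. By (5), the $\psi_j$ have finitely many common zeros. Dividing by a polynomial removes them and only increases $N$.

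*Step 1: a real bundle.* Glue the trivial bundles $\overline\Omega_j\times\mathbb R^2$ across $\gamma_j$, from $\Omega_{j-1}$ to $\Omega_j$, by
$$S(w_j):(p,q)\mapsto(q,-p-w_jq).$$
Since $S(1)^3=I$, this defines an oriented plane bundle over $\mathbb C$. By (6), $v=(h_j,h_{j+1})$ is a continuous, nowhere vanishing section of its complexification.

Since $S(0)$ is a rotation, the bundle has a continuous metric that tends to the Euclidean metric of each chart at infinity. Fix a global oriented orthonormal frame.

Define parallel transport by keeping vectors constant in the charts. Let $\mathcal C$ be a closed curve meeting the tripod finitely often. Following the angle of a vector transported around $\mathcal C$ gives an increasing map $H_{\mathcal C}:\mathbb R\to\mathbb R$ that commutes with translation by $\pi$. Its translation number
$$\rho(\mathcal C)=\lim_{m\to\infty}H_{\mathcal C}^m(0)/m$$
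is continuous and monotone in $H_{\mathcal C}$, and is invariant under conjugation.

*Step 2: $|\rho(\mathcal C)|\le\pi/2$ for piecewise smooth Jordan curves.* Orient $\mathcal C$ positively. By continuity we may assume that it is smooth, avoids $\lambda_0$, and is transverse to the tripod. Up to conjugation, $H_{\mathcal C}$ is a composition of lifts of matrices. There is a factor $S(w_j)$ wherever $\gamma_j$ exits the interior of $\mathcal C$, and a factor $S(w_j)^{-1}$ wherever it enters.

Include $\mathcal C$ in a generic expanding family of Jordan curves, running from tiny curves to large circles. As the curves expand, $w_j$ decreases at exit points and increases at entry points. Since
$$S(w)=\begin{pmatrix}1&0\\-w&1\end{pmatrix}S(0),$$
every factor then turns vectors further counterclockwise. The holonomy is continuous at tangencies and at the passage through $\lambda_0$. Hence $\rho$ is nondecreasing along the family, starting from $0$.

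To find its limit, use instead a family surrounding $\lambda_0$ and meeting each $\gamma_j$ once. Each of the three factors moves from $S(1)$, with translation number $-2\pi/3$, to $S(0)$, with translation number $-\pi/2$. So on large circles
$$\rho\to3\big(\tfrac{2\pi}3-\tfrac\pi2\big)=\tfrac\pi2.$$
This proves the claim.

*Step 3: a winding number.* Write $v=(v_1,v_2)$ in the global frame and put $v_\pm=v_1\pm iv_2$. In each chart, the set $\Sigma=\{|v_+|>|v_-|\}$ is $\{\operatorname{Im}F_j>0\}$, where $F_j=h_j/h_{j+1}$.

By (5), the set $Z=\{|v_+|=|v_-|\}$ is compact. Each $F_j$ is meromorphic in $(\lambda-\lambda_0)^{1/2}$, so $Z$ is a finite graph. It meets the tripod finitely often. Indeed, on $\gamma_j$ the function $\operatorname{Im}(h_j\bar h_{j+1})$ is real-analytic in a suitable parameter, including at $\lambda_0$, and is nonzero far out. Orient $Z$ as the boundary of $\Sigma$, and decompose this cycle into oriented Jordan curves.

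On $Z$, the section $v$ is a complex multiple of a real vector, of angle $\vartheta$ say, and $v_+/v_-=e^{2i\vartheta}$. By the Cauchy–Riemann equations, $F_j$ increases through $\mathbb R\cup\{\infty\}$ along each edge. Since $F_j$ is the cotangent of the angle in the chart, this real direction turns clockwise relative to parallel transport. So on each Jordan curve $\mathcal C$ of the decomposition,
$$\vartheta_{\rm end}\le H_{\mathcal C}(\vartheta_{\rm start}).$$
The increment of $\vartheta$ is a multiple of $\pi$. If it were positive, then $\rho(\mathcal C)\ge\pi$, contradicting Step 2. Hence the total increment satisfies $\Delta_Z\vartheta\le0$.

Now $v_+$ has no zeros on $\overline\Sigma$, and $v_-$ has none outside $\Sigma$. Let $v_*$ be whichever of the two dominates near infinity. Counting winding numbers on the two sides of $Z$ gives, on a large circle,
$$\Delta\arg v_*=-\Delta_Z\arg(v_+/v_-)=-2\Delta_Z\vartheta\ge0.$$

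On the other hand, by (5), $\lambda^Nv$ is parallel along that circle up to $o(1)$. Parallel transport there is asymptotically a rotation, with total angle $\pi/2$. Rotation by an angle $a$ multiplies $v_\pm$ by $e^{\pm ia}$. Therefore
$$\Delta\arg v_*=-2\pi N\pm\tfrac\pi2+o(1)<0,$$
a contradiction. ∎

*The explicit sector.* Let all $t_j=0$. At $x=0$ use $G=\theta$ and the central rays of the valleys. For $x\neq0$, define $g$ by $g(1)=0$ and
$$g'(\lambda)=\tfrac{cL}2\sqrt{\lambda-1}\,\sum_{m=0}^ne_m\lambda^{n-m},\qquad e_m=4^{-m}\binom{2m}m .$$
Then $G=\lambda_0^{L/2}g(\lambda/\lambda_0)$ is a phase at $x=-cLe_{n+1}\lambda_0^{n+1}$.

The $e_m$ decrease, so by the Eneström–Kakeya theorem the roots of the sum lie in $|\lambda|\le1$. They differ from $1$, so they have real part less than $1$. We also have
$$\lambda g'-\tfrac L2g=c'\sqrt{\lambda-1},\qquad c'>0. \tag{12}$$
Indeed, the left side is $\sqrt{\lambda-1}$ times a polynomial and is $O(\lambda^{1/2})$. The sign of $c'$ is read off at $\lambda=1$.

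Let $\Gamma_a$ be the curve $\arg g=a$ leaving $1$ at angle $2a/3$, so that $\Gamma_0=[1,\infty)$. Suppose that $a_0\in(0,5\pi/4]$ is the first value for which $\Gamma_a$ meets a critical point $\lambda_*\neq1$.

For $0<a<a_0$, the curve $\Gamma_a$ stays in the upper half-plane. Otherwise it would meet its mirror image, a different gradient line of $|g|$. Thus $\operatorname{Im}\lambda_*\ge0$, and (12) gives, modulo $2\pi$,
$$a_0\equiv\pi+\tfrac12\arg(\lambda_*-1)\in\big(\tfrac{5\pi}4,\tfrac{3\pi}2\big].$$
This is a contradiction. So for $|a|\le5\pi/4$, the curve $\Gamma_a$ avoids critical points and, by continuity, tends to infinity in direction $2a/L$.

Put $\varphi=\frac L2\arg\lambda_0$. If $|\varphi|\le\pi/4$, the curves $\lambda_0\Gamma_{k\pi-\varphi}$ for $k=-1,0,1$ form the required tripod. This condition is $|\arg(-x)|\le\frac{(n+1)\pi}{4n+6}$. ∎

## 6. Proof of Theorem 3

Poles of solutions of (4) are simple, with residue $\pm1$. The symmetry $(u,\alpha)\mapsto(-u,-\alpha)$ preserves the hypotheses, so it suffices to treat a pole $x_0$ of residue $+1$.

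Put $U=u^2-u'$ and $p=U+x/2$. Equation (4) gives $p'=-2up+\alpha+\frac12$, and hence $p'''=4Up'+2U'p$. Together with $p'-U'=\frac12$, this is the compatibility condition of
$$\psi_{xx}=(\lambda+U)\psi,\qquad \lambda\psi_\lambda=(p-2\lambda)\psi_x-\tfrac12p'\psi. \tag{13}$$
The $\lambda$-system for $(\psi,\psi_x)$ is traceless and has a simple pole at $0$. Its residue acts on the solution $e^{-\int u}$ by $-\nu$, where $\nu=\frac\alpha2+\frac14\in(0,\frac12)$. So its exponents at $0$ are $\pm\nu$.

**Step 1: two decaying solutions.** We claim that, for each $\omega\in\{e^{2\pi i/3},e^{-2\pi i/3}\}$, (13) has a nonzero solution of the form $\lambda^{\pm\nu}\times(\text{entire in }\lambda)$ that decays like $\exp(-(\frac43+o(1))|\lambda|^{3/2})$ along $\omega\mathbb R_+$.

The substitutions $\tilde u(x)=\omega u(\omega x)$ and $\tilde\psi(x,\lambda)=\psi(\omega x,\omega\lambda)$ preserve (4) and (13). Since $|\arg(-\omega)|=\pi/3$, they reduce the claim to the direction $\lambda>0$, with $U=-x/2+O(|x|^{-1/2})$ in a sector around the negative $x$-axis.

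By the Liouville–Green approximation, the solutions of the $x$-equation that decay as $x\to-\infty$ form a line depending holomorphically on $\lambda\in\mathbb C$. Their decay is superexponential, locally uniformly in $\lambda$. Compatibility therefore shows that the $\lambda$-equation preserves this line. On the line it is a scalar equation with a simple pole at $0$, of exponent $\nu$ or $-\nu$. Solving it gives $\psi=\lambda^{\pm\nu}\times(\text{entire})$.

Fix a large negative $X$. For large $\lambda>0$,
$$\operatorname{Re}(\psi_x\bar\psi)(X)=\int_{-\infty}^X\big(|\psi_x|^2+(\lambda+\operatorname{Re}U)|\psi|^2\big)\,dx>0.$$
As $\lambda\to+\infty$, the $\lambda$-system has a basis of solutions with
$$\psi=\exp\big(\mp(\tfrac43+o(1))\lambda^{3/2}\big),\qquad \psi_x/\psi\sim\pm\lambda^{1/2}.$$
The inequality excludes any growing component, which proves the claim.

**Step 2: the oscillator at the pole.** With $\varepsilon=x-x_0$, equation (4) gives
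$$u=\varepsilon^{-1}-\tfrac{x_0}6\varepsilon+\tfrac{\alpha-1}4\varepsilon^2+\cdots,\qquad U=2\varepsilon^{-2}-\tfrac{x_0}6+\sum_{m\ge2}U_m\varepsilon^m .$$
There is no linear term in $U$, so every solution of the $x$-equation has the form $\psi=\sum_{m\ge-1}f_m\varepsilon^m$, with $A=f_{-1}$ and $B=f_2$ free. Putting $z=\lambda-x_0/6$, we find
$$f_0=0,\qquad -2f_1=zA,\qquad 4f_3=zf_1+U_2A,\qquad 18f_5=zf_3+U_2f_1+U_4A.$$
The coefficients of $\varepsilon^{-1}$ and $\varepsilon^2$ in the $\lambda$-equation give
$$\lambda A'=6B-\tfrac34A,\qquad \lambda B'=12f_5-6zf_3+\tfrac34B-3U_4A=\tfrac34B+\big(\tfrac23z^3+l(\lambda)\big)A,$$
where $l$ is an affine function independent of $\psi$. Eliminating $B$ gives
$$(\lambda\partial_\lambda)^2A=(4\lambda^3-2x_0\lambda^2+E\lambda+E_0)A, \tag{14}$$
with constants $E,E_0$ independent of $\psi$. Also, $A\equiv0$ forces $B\equiv0$, and hence $\psi\equiv0$.

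**Step 3: two energy identities.** The coefficient $A$ depends linearly on the Cauchy data of $\psi$ at any fixed regular point. By Gronwall's inequality and Cauchy's formula, the coefficients of this linear map are entire in $\lambda$ and $O(e^{C|\lambda|^{1/2}})$.

So for each $\omega$, Step 1 gives a solution $A=\lambda^\sigma a(\lambda)$ of (14) with $\sigma\ge-\nu>-\frac12$, $a$ entire and $a(0)\neq0$. Both $a$ and $a'$ decay rapidly along $\omega\mathbb R_+$. Necessarily $E_0=\sigma^2$, and
$$\lambda a''+(1+2\sigma)a'=(4\lambda^2-2x_0\lambda+E)a.$$
Set $\lambda=\omega r$, multiply by $r^{2\sigma}\bar a$, and integrate over $r>0$. Since $\sigma>-\frac12$, the integrals converge and the boundary terms vanish. We obtain
$$E\int r^{2\sigma}|a|^2dr=2x_0\,\omega\int r^{1+2\sigma}|a|^2dr-\bar\omega\int\big(r^{1+2\sigma}|a'|^2+4r^{2+2\sigma}|a|^2\big)dr.$$

Now write $\omega=e^{2\pi i/3}$. The two identities give positive numbers $p_1,p_2,q_1,q_2$ with
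$$E=x_0\omega q_1-\bar\omega p_1=x_0\bar\omega q_2-\omega p_2 .$$
Hence
$$x_0=\frac{\bar\omega p_1-\omega p_2}{\omega q_1-\bar\omega q_2}.$$
The numerator has argument in $(-\frac{2\pi}3,-\frac\pi3)$, and the denominator has argument in $(\frac\pi3,\frac{2\pi}3)$. Therefore $x_0\ne0$ and $|\arg(-x_0)|<\pi/3$. ∎
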